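\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\FF}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Primitive IBIS groups of large base size}
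\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite permutation group is IBIS if its irredundant bases all have the same length. Lucchini, Morigi and Moscatiello proved that, apart from one family of diagonal groups, a primitive IBIS group is almost simple or affine. We carry this reduction into the affine case: if the base size is at least $5$, then the point stabilizer of an affine primitive IBIS group is almost quasisimple, and the bound $5$ is best possible. We then determine all affine primitive IBIS groups of base size at least $8$. Together with known results on almost simple groups, this completes the classification of the primitive IBIS groups of base size at least $8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\Sym(\Omega)$, with $\Omega$ finite. We write $G_{(S)}$ for the pointwise stabilizer of a set or sequence $S$ of points, and we call $S$ a \emph{base} when $G_{(S)}=1$. The least size of a base is denoted by $b(G)$. A sequence $(\omega_1,\dots,\omega_t)$ is \emph{irredundant} when
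$$G>G_{\omega_1}>G_{(\omega_1,\omega_2)}>\dots>G_{(\omega_1,\dots,\omega_t)},$$
and $G$ is an \emph{IBIS group} when every irredundant base has length $b(G)$. Cameron and Fon-Der-Flaass \cite{CF} proved that this happens exactly when the irredundant bases are the bases of a matroid. The problem of classifying these groups goes back to Cameron \cite[Section 4.14]{Cam}.

For primitive groups, the starting point is the theorem of Lucchini, Morigi and Moscatiello \cite{LMM}: a primitive IBIS group is affine, almost simple, or a diagonal group $\PSL_2(2^f)\times\PSL_2(2^f)$ of base size $3$. The almost simple groups have since been studied in depth. Lee and Spiga \cite{LS} dealt with alternating socles, Lee \cite{Lee} with sporadic socles, and Mastrogiacomo and Spiga \cite{MS} completed the list for base size at least $6$.

Much less is known about an affine primitive group $G=V\rtimes H$, where $V$ is a vector space over $\FF_p$ and $H\le\GL(V)$ is irreducible. The closest earlier work is that of Lucchini and Malinin \cite{LM}, who treat the cases where $H$ is soluble and quasi-primitive, metacyclic, nilpotent, or of odd order. In all of these $b(G)\le4$. The affine case is recorded as open in \cite{DS}.

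Our first result strengthens the theorem of \cite{LMM} by restricting the affine groups that can occur. We call $H\le\GL(V)$ \emph{almost quasisimple} if it has a quasisimple normal subgroup that is irreducible on $V$ over $\FF_p$.

\begin{thm}\label{thm:main}
Let $G$ be a primitive IBIS group with $b(G)\ge4$. Then one of the following holds:
\begin{itemize}
\item[1.] $G$ is almost simple;
\item[2.] $G=V\rtimes H$ is affine and $H$ is almost quasisimple;
\item[3.] $G=V\rtimes H$ is affine, $H$ is a primitive linear group, and $b(G)=4$.
\end{itemize}
\end{thm}

The hypothesis $b(G)\ge4$ cannot be weakened, and the third case cannot be omitted (Remark~\ref{rem:sharp}). Our second result settles the affine case when the base size is large. In its statement, $\Delta$ is the group of linear similarities of the relevant non-degenerate form. A \emph{reflection} of an orthogonal space is a non-trivial isometry fixing a hyperplane pointwise, in any characteristic.

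\begin{thm}\label{thm:affine}
Let $V=F^n$, where $F$ is a finite field and $n\ge5$. In each of the following cases $G=V\rtimes H$ is a primitive IBIS group.
\begin{itemize}
\item[(a)] $F=\FF_q$ and $\SL_n(q)\le H\le\GL_n(q)$. Here $b(G)=n+1$.
\item[(b)] $F=\FF_q$ with $q=q_0^{\ell}$ and $\ell$ prime, and $H=H^0\rtimes\langle\varphi\rangle$, where $\varphi$ raises each coordinate to the power $q_0$, $\SL_n(q)\le H^0\le\GL_n(q)$, and $|\GL_n(q):H^0|$ divides $q_0-1$. Here $b(G)=n+2$.
\item[(c)] $F=\FF_q$ and $\Sp_n(q)\le H\le\Delta$. Here $b(G)=n+1$.
\item[(d)] $F=\FF_{q^2}$, $\SU_n(q)\le H\le\Delta$ and $H\cap\GU_n(q)\ne\SU_n(q)$. Here $b(G)=n+1$.
\item[(e)] $F=\FF_q$ with $q\ge3$, $n$ is even if $q$ is even, $\Omega_n^\varepsilon(q)\le H\le\Delta$, $H$ contains no reflection, and $\SO_n^\varepsilon(3)\le H$ if $q=3$. Here $b(G)=n$.
\end{itemize}
Conversely, every affine primitive IBIS group with $b(G)\ge8$ is permutation isomorphic to one of these groups.
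\end{thm}

\begin{cor}\label{cor:all}
A primitive group $G$ with $b(G)\ge8$ is IBIS if and only if it is one of the following:
\begin{itemize}
\item[1.] an affine group listed in Theorem~\ref{thm:affine};
\item[2.] $\Alt(n)$ or $\Sym(n)$ in the natural action;
\item[3.] $\SL_d(2)$ or $\Sp_d(2)$ on the non-zero vectors of $\FF_2^d$;
\item[4.] $\Omega_d^\pm(q)$, with $q\ge4$ even, on the non-singular $1$-spaces of $\FF_q^d$.
\end{itemize}
\end{cor}

The almost simple part of the corollary comes from \cite{Lee,LS,MS}, and the affine part is our contribution. The corollary fails for $b(G)=7$, because of $M_{24}$. We do not classify the affine IBIS groups with $b(G)\le7$, although for $b(G)\in\{5,6,7\}$ Theorem~\ref{thm:main} leaves only almost quasisimple stabilizers.

The division into cases follows Aschbacher's analysis of linear groups \cite{Asch}, which Liebeck and Shalev \cite{LiSh} also used to study bases. In Sections~\ref{sec:imp}, \ref{sec:tensor} and~\ref{sec:symp} we bound the base size of IBIS linear groups of imprimitive, tensor product and symplectic type. These sections do not use the classification of finite simple groups. Section~\ref{sec:aqs} treats almost quasisimple groups, and the main results are proved in Section~\ref{sec:proof}.

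\section{Preliminaries}

Throughout, $V$ is a finite vector space over $\FF_p$ and groups act on the right. Irreducibility refers to $\FF_p$ unless another field is named. A subgroup $K\le\GL(V)$ is regarded as a permutation group on $V$, and $b(1)=0$. We put $[k]=\{1,\dots,k\}$. A subspace is \emph{closed} for $K$ if it equals the fixed space $C_V(L)$ of some $L\le K$.

\begin{rem}\label{rem:aff}
Every irredundant base of $G=V\rtimes H$ is a translate of one that consists of $0$ followed by an irredundant base of $H$. So $G$ is IBIS if and only if $H$ is, and $b(G)=b(H)+1$.
\end{rem}

The following facts are standard (compare \cite{CF} and \cite[Section 2]{MS}).

\begin{lemma}\label{lem:basic}
Let $K\le\GL(V)$ be IBIS.
\begin{itemize}
\item[(i)] For every $S\subseteq V$, the group $K_{(S)}$ is IBIS and $b(K_{(S)})\ge b(K)-|S|$. Equality holds if $S$ is an irredundant sequence.
\item[(ii)] If $K_x\le K_y\ne K$ for some $x,y\in V$, then $K_x=K_y$.
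\item[(iii)] If $X_0<X_1<\dots<X_t$ are closed subspaces, then $t\le b(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), extract from $S$ an irredundant sequence with the same stabilizer. Appending any irredundant base of $K_{(S)}$ gives an irredundant base of $K$. If (ii) failed, then $(x)$ and $(y,x)$ would be irredundant sequences with the same stabilizer, against (i). For (iii), any choice of $x_i\in X_i\setminus X_{i-1}$ gives an irredundant sequence $(x_1,\dots,x_t)$.
\end{proof}

Suppose that $V$ has dimension $n$ over a field $F=\FF_p(\lambda)$. We write $\GaL_F(V)$ for the group of $F$-semilinear bijections of $V$, and for $K\le\GaL_F(V)$ we put $K^0=K\cap\GL_F(V)$. If $v\ne0$, then
\begin{equation}\label{eq:lambda}
K_{(v,\lambda v)}=K_{(Fv)}=K^0_v .
\end{equation}
In particular, an element that centralizes a non-zero $F$-subspace is $F$-linear. Irredundant sequences for $K^0$ are linearly independent over $F$. Hence $b(K^0)\le n$ and $b(K)\le n+1$, and $b(K)\le b(K^0)+1$ when $K^0\ne1$.

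\subsection{Results on linear groups}

We need two theorems that depend on the classification of finite simple groups. The first is due to Lee and Liebeck.

\begin{thm}[{\cite[Theorem 1]{LL}}]\label{thm:LL}
Let $K\le\GL_n(F)$ with $F$ finite. Suppose that the subgroup $E(K)$ generated by the quasisimple subnormal subgroups of $K$ is quasisimple and absolutely irreducible on $F^n$. Then one of the following holds:
\begin{itemize}
\item[(i)] $E(K)=\Alt(m)$ and $F^n$ is the fully deleted permutation module;
\item[(ii)] $E(K)$ is a classical group whose natural module has dimension $n$ over a subfield of $F$;
\item[(iii)] $b(K)\le6$.
\end{itemize}
\end{thm}

The second is Hering's classification of transitive linear groups.

\begin{thm}[{see \cite[Appendix 1]{Lie}}]\label{thm:hering}
Let $H\le\GL_d(p)$ be transitive on the non-zero vectors, with $d\ge7$. Then either $H\le\GaL_1(p^d)$, or $p^d=q^a$ and $H\le\GaL_a(q)$ has a normal subgroup $\SL_a(q)$, $\Sp_a(q)$, or $G_2(q)'$ (with $a=6$ and $q$ even) acting naturally.
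\end{thm}

\section{Imprimitive type}\label{sec:imp}

The next lemma underlies all the reductions in this paper. The identity used in its proof, and the conjugation argument in Proposition~\ref{prop:imp}, appear in \cite{LM} for linear groups of base size~$2$.

\begin{lemma}\label{lem:split}
Let $K\le\GL(V)$ be IBIS with $b(K)\ge2$. If $V$ is a direct sum of $K$-invariant subspaces, then $K$ acts non-trivially on exactly one of them.
\end{lemma}

\begin{proof}
Otherwise $V=A\oplus B$, where $A$ and $B$ are $K$-invariant and $K$ centralizes neither. Let $x\in A\setminus C_A(K)$ and $y\in B\setminus C_B(K)$. Then $K_{x+y}=K_x\cap K_y$, so Lemma~\ref{lem:basic}(ii) gives $K_x=K_{x+y}=K_y$. As $x$ and $y$ are arbitrary, this common stabilizer fixes every vector of $A$ and of $B$. It is therefore trivial, and $b(K)=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:imp}
Let $K\le\GL(V)$ be IBIS with $b(K)\ge3$, and suppose that $K$ permutes the non-zero summands of $V=V_1\oplus\dots\oplus V_k$. Then $K$ centralizes all the summands but one. In particular, an irreducible IBIS linear group of base size at least $3$ is primitive.
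\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:split} to the sums over the $K$-orbits of summands, and discard the summands that are centralized by $K$. This does not change the set of vector stabilizers. So we may assume that $K$ is transitive on the summands and $k\ge2$, and we seek a contradiction.

Put $C_i=K_{(V_i)}$ and $V_J=\bigoplus_{j\in J}V_j$. Suppose that the support $J$ of a vector $v$ is a non-empty proper subset of $[k]$. Then $K_v\ne K$, and $K_v$ preserves $V_J$ and $V_{[k]\setminus J}$. Since $b(K_v)\ge2$, Lemma~\ref{lem:split} shows that
\begin{equation}\label{eq:support}
K_v\text{ centralizes }V_J\text{ or }V_{[k]\setminus J}.
\end{equation}

Take $0\ne v\in V_1$, and assume that $K_v$ does not centralize $V_1$. Then it centralizes all the other summands. Some conjugate of $K_v$ therefore centralizes $V_1$ but not $V_2$. This conjugate lies in $K_v$, which is impossible. Thus $K_v=C_i$ whenever $0\ne v\in V_i$. By Lemma~\ref{lem:basic}(ii), we can now sharpen \eqref{eq:support}:
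\begin{equation}\label{eq:support2}
K_v=C_i\text{ for all }i\in J,\quad\text{or}\quad K_v=C_i\text{ for all }i\notin J.
\end{equation}

Write $i\sim j$ if $C_i=C_j$. By transitivity, the equivalence classes have the same size. Choosing one non-zero vector from one summand in each class gives a base, so there are at least three classes. Apply \eqref{eq:support2} with $J=\{i,j\}$, where $i\not\sim j$. It shows that $[k]\setminus J$ lies in a single class. This forces $k=3$, with $C_1,C_2,C_3$ distinct.

Now \eqref{eq:support2} gives $K_{v_1+v_2}=C_3$ for all non-zero $v_1\in V_1$ and $v_2\in V_2$. If $V_1$ has two distinct non-zero vectors, then $C_3$ fixes their difference. Hence $C_3\le C_1$, and so $C_3=C_1$, a contradiction. Therefore each $V_i$ has order $2$. But then $K$ embeds in $\Sym(3)$ and $b(K)\le2$, a final contradiction.
\end{proof}

\section{Tensor product type}\label{sec:tensor}

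Let $V=U_1\otimes\dots\otimes U_t$ over a finite field $F$, with $t\ge2$ and $\dim U_i\ge2$. A group $K\le\GaL_F(V)$ \emph{preserves} this decomposition if each $g\in K$ is induced by a permutation $\pi$ of $[t]$ and semilinear bijections $g_i\colon U_i\to U_{i\pi}$, all with the same field automorphism. By the Skolem--Noether theorem, this holds whenever conjugation by $K$ permutes the subalgebras $\End_F(U_i)$ of $\End_F(V)$.

For $z\in V$, let $U_i(z)$ be the smallest subspace of $U_i$ with $z\in U_1\otimes\dots\otimes U_i(z)\otimes\dots\otimes U_t$. If $g$ fixes $z$, then $g_i$ maps $U_i(z)$ onto $U_{i\pi}(z)$. If $z=\sum_ju_{1j}\otimes\dots\otimes u_{tj}$, where for each $i$ the vectors $u_{ij}$ are linearly independent, then these vectors span $U_i(z)$.

\begin{prop}\label{prop:tensor}
Suppose that the IBIS group $K$ preserves $V=U\otimes W$ without interchanging the factors. Then $b(K)\le3$.
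\end{prop}

\begin{proof}
We may assume that $m=\dim W\le\dim U$. Choose a basis $w_1,\dots,w_m$ of $W$ and independent vectors $u_1,\dots,u_m\in U$. Put
$$x=u_1\otimes w_1,\qquad y=\sum_{j=2}^mu_j\otimes w_j,\qquad M=K_{(x,y)}.$$
Then $M$ preserves $W_1=\langle w_1\rangle$ and $W_2=\langle w_2,\dots,w_m\rangle$. So it preserves both summands of $V=(U\otimes W_1)\oplus(U\otimes W_2)$.

Suppose that $g=g_1\otimes g_2\in M$ centralizes one of the summands. Then $g$ is linear and $g_1$ is a scalar, so we may take $g_1=1$. Since $g$ fixes $x+y$, we get $g_2=1$. Thus $M$ is faithful on both summands. Lemma~\ref{lem:split} yields $b(M)\le1$, and hence $b(K)\le3$.
\end{proof}

\begin{prop}\label{prop:induced}
Suppose that the IBIS group $K$ preserves $V=U_1\otimes\dots\otimes U_t$, where all the $U_i$ have the same dimension $m$. Then $b(K)\le3$.
\end{prop}

\begin{proof}
Let $e_{i1},\dots,e_{im}$ be a basis of $U_i$, and put $A_i=\langle e_{i1}\rangle$ and $B_i=\langle e_{i2},\dots,e_{im}\rangle$. Define
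$$x=e_{11}\otimes\dots\otimes e_{t1},\qquad y=\sum_{j=2}^me_{1j}\otimes\dots\otimes e_{tj},\qquad M=K_{(x,y)}.$$
It suffices to show that $b(M)\le1$, so assume that $b(M)\ge2$. For $J\subseteq[t]$, let $V_J$ be the tensor product with $i$-th factor $B_i$ if $i\in J$ and $A_i$ otherwise. Since $U_i(x)=A_i$ and $U_i(y)=B_i$, each space $V^{(k)}=\bigoplus_{|J|=k}V_J$ is $M$-invariant, and $V=V^{(0)}\oplus\dots\oplus V^{(t)}$.

We claim that $M$ is faithful on $V^{(k)}$ for $k\in\{1,t-1\}$. Let $g\in M$ centralize $V^{(k)}$. Then $g$ is linear, and its permutation fixes every $k$-subset of $[t]$, so $g=g_1\otimes\dots\otimes g_t$ with $g_i\in\GL_F(U_i)$. Moreover, $g_i$ acts as a scalar $\alpha_i$ on $A_i$ and as a scalar $\beta_i$ on $B_i$. From $xg=x$ and $yg=y$ we get $\prod_i\alpha_i=\prod_i\beta_i=1$. The action on $V^{(k)}$ gives $\prod_{i\in J}(\beta_i/\alpha_i)=1$ whenever $|J|=k$. For either value of $k$ it follows that $\alpha_i=\beta_i$ for all $i$. So $g=1$, as claimed.

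If $t\ge3$, the claim contradicts Lemma~\ref{lem:split}. If $t=2$, the same lemma shows that $M$ centralizes $V^{(0)}$ and $V^{(2)}$. Let $g\in M$ fix $e_{11}\otimes e_{22}$. Then $g$ is linear and does not interchange the factors, and again $g_i$ acts as scalars $\alpha_i$ on $A_i$ and $\beta_i$ on $B_i$. Now $\alpha_1\alpha_2=\beta_1\beta_2=\alpha_1\beta_2=1$, so $\beta_1\alpha_2=1$ and $g=1$. Hence $b(M)\le1$, a contradiction.
\end{proof}

\begin{cor}\label{cor:normal}
Let $H\le\GL(V)$ be an irreducible IBIS group with $b(H)\ge4$, and let $N\trianglelefteq H$. Then either $N$ is irreducible, or the $\FF_p$-span of $N$ in $\End(V)$ is a field.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:imp} and Clifford's theorem, $V$ is a homogeneous $N$-module. So the span of $N$ is a simple algebra. Let $F$ be its centre. Then $V=U\otimes_FW$, where the span of $N$ is $\End_F(U)$ and its centralizer is $\End_F(W)$. The group $H$ normalizes $F$ and both of these algebras. By Proposition~\ref{prop:tensor}, either $\dim W=1$ or $\dim U=1$.
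\end{proof}

\section{Symplectic type}\label{sec:symp}

\begin{prop}\label{prop:symp}
Let $H\le\GL(V)$ be IBIS. Suppose that, for some prime $s$, the group $H$ has an irreducible non-abelian normal $s$-subgroup $N$ with $N/Z(N)$ elementary abelian. Then $b(H)\le3$.
\end{prop}

\begin{proof}
Assume that $b(H)\ge4$. Let $F$ be the field $\End_N(V)$, let $n=\dim_FV$ and let $Z=Z(N)$. Then $H\le\GaL_F(V)$ and $Z=N\cap F^*$. So $Z$ is cyclic, $s\ne p$, and $F$ contains the $s$-th roots of unity. Commutation defines a non-degenerate alternating form on $N/Z$, with values in the subgroup of order $s$ of $Z$. Hence $|N:Z|=s^{2m}$ for some $m\ge1$. A transversal of $Z$ in $N$ spans $\End_F(V)$, so $n\le s^m$.

Let $R\le N$ with $R\cap Z=1$. Then $R$ is elementary abelian, and $V$ is the direct sum of the eigenspaces $V_\chi$, for $\chi\in\Hom(R,F^*)$. By non-degeneracy, every such $\chi$ has the form $a\mapsto[a,g]$ with $g\in N$. It follows that $N$ permutes the $|R|$ spaces $V_\chi$ transitively, so each has dimension $n/|R|$. In particular, $R\le N_v$ for some $v\ne0$.

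Since $N_v\cap Z=1$, the same description applies to the eigenspaces of $N_v$. The group $H_v$ normalizes $N_v$, so it permutes these eigenspaces. It fails to centralize at least $|N_v|-1$ of them, because it contains $N_v$. As $b(H_v)\ge3$, Proposition~\ref{prop:imp} gives $|N_v|\le2$. We have shown that
\begin{equation}\label{eq:R}
\text{every }R\le N\text{ with }R\cap Z=1\text{ has order at most }2.
\end{equation}

If $s$ is odd, then $g\mapsto g^s$ is a homomorphism from $N$ to $Z$. Its kernel is not contained in $Z$, since $N/Z$ is not cyclic. So $N$ has a non-central element of order $s$, against \eqref{eq:R}. Thus $s=2$.

The preimage of a maximal totally isotropic subspace of $N/Z$ is an abelian group of rank at least $m$. It contains a subgroup of order $2^{m-1}$ that meets $Z$ trivially. By \eqref{eq:R} we have $m\le2$. Since $4\le b(H)\le n+1\le2^m+1$, we get $m=2$, and there is $v\ne0$ with $|N_v|=2$.

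Now $H_v$ preserves the two eigenspaces $V^+$ and $V^-$ of $N_v$, and acts non-trivially on $V^-$. By Lemma~\ref{lem:split} it centralizes $V^+$. So $H_v$ is $F$-linear and faithful on $V^-$, which has dimension at most $2$. Therefore $b(H_v)\le2$, a contradiction.
\end{proof}

\section{Almost quasisimple type}\label{sec:aqs}

In this section $H\le\GL(V)$ has an irreducible quasisimple normal subgroup $N$. We put $F=\End_N(V)=\FF_p(\lambda)$ and $n=\dim_FV$, so that $H\le\GaL_F(V)$ and $N$ is absolutely irreducible over $F$. Since $C_H(N)\le F^*$, the group $N$ is the only quasisimple subnormal subgroup of $H$. Dimensions, bases of subspaces and hyperplanes are taken over $F$.

\subsection{Field automorphisms}

We first show that field automorphisms can increase the base size only for very special groups. For $u\ne0$, let $\Gamma_u$ be the image of $H_u$ in $\Aut(F)$. Part (i) below extends an argument given in \cite{LM} for subgroups of $\GaL_1$.

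\begin{lemma}\label{lem:field}
Suppose that $H$ is IBIS and that $c=b(H^0)\ge2$. If $\Gamma_v=1$ for all $v\ne0$, then $b(H)=c$. Otherwise $b(H)=c+1$ and the following hold:
\begin{itemize}
\item[(i)] each $\Gamma_u$ is trivial or has prime order;
\item[(ii)] if $W$ is a $c$-dimensional subspace with $H_{(W)}=1$, then the group induced on $W$ by its setwise stabilizer in $H$ contains $\SL_F(W)$;
\item[(iii)] $H$ is transitive on $V\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If every $\Gamma_v$ is trivial, then $H$ and $H^0$ have the same bases. Suppose that $\Gamma_v\ne1$. Then $(v,\lambda v)$ is irredundant, so $b(H)=2+b(H^0_v)\ge c+1$ by \eqref{eq:lambda} and Lemma~\ref{lem:basic}(i). Hence $b(H)=c+1$.

(i) Suppose that $1<\Lambda<\Gamma_u$, and let $\mu$ generate the fixed field of $\Lambda$. Then $H_{(u,\lambda u)}<H_{(u,\mu u)}<H_u$. This contradicts Lemma~\ref{lem:basic}(ii) for $H_u$.

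(ii) The pointwise stabilizer in $H$ of any basis of $W$ is non-trivial, because $b(H)>c$, and it meets $H^0$ trivially. Take a basis $w_1,\dots,w_c$ of $W$. By (i), $\Gamma_{w_1}=\langle\sigma\rangle$ has prime order, and every basis of $W$ that contains $w_1$ is fixed by a $\sigma$-semilinear element of $H$.

Given $\kappa\in F^*$, choose $\sigma$-semilinear $g,h\in H$ such that both fix $w_1,\dots,w_{c-1}$, the element $g$ fixes $\kappa w_c$, and $h$ fixes $\kappa w_c+\lambda w_1$. Then $g^{-1}h$ is linear, fixes $w_1,\dots,w_{c-1}$, and maps
$$w_c\longmapsto w_c+\kappa^{-1}(\lambda-\lambda^\sigma)w_1.$$
Here $\lambda\ne\lambda^\sigma$. As the basis and $\kappa$ vary, we obtain every transvection of $W$.

(iii) Let $w_1,\dots,w_c$ be a base of $H^0$ of least size. Put $W'=\langle w_1,\dots,w_{c-1}\rangle$ and $K=H_{(W')}=H^0_{(W')}$. Then $K$ is IBIS with $b(K)=1$, so $K_w=1$ for every $w\notin C_V(K)$. For such a $w$, part (ii) applies to $W'+Fw$ and shows that $w$ lies in the $H$-orbit of $w_1$. The complement of this orbit is therefore an $H$-invariant subset of the proper subspace $C_V(K)$. By irreducibility it is $\{0\}$.
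\end{proof}

\subsection{Classical groups}

We use standard facts from \cite[Chapter 2]{KL} and \cite{Tay}. Let $n\ge5$, and let $N$ be $\SL_n(q)$, $\Sp_n(q)$, $\SU_n(q)$ or $\Omega_n^\varepsilon(q)$ on its natural module $V=F^n$, with $n$ even in the last case if $q$ is even. Then $N$ is quasisimple and irreducible over $\FF_p$, and $\End_N(V)=F$. Its normalizer consists of the semisimilarities of the form, which is the zero form when $N=\SL_n(q)$. Moreover, $N$ is transitive on the non-zero singular vectors. (In the linear and symplectic cases every vector counts as singular.) Since $|N|>|V|$, we have $b(H^0)\ge2$.

\begin{prop}\label{prop:semilinear}
Let $N$ be classical as above, and suppose that $H\ne H^0$. Then $H$ is IBIS if and only if, for a suitable basis of $V$, it is as in Theorem~\ref{thm:affine}(b). In that case $b(H)=n+1$.
\end{prop}

\begin{proof}
Suppose that $H$ is IBIS, and let $v\ne0$ be singular. Then $H=NH_v$, so $\Gamma_v$ is the image of $H$ in $\Aut(F)$. By Lemma~\ref{lem:field}, this image has prime order $\ell$ and $H$ is transitive on $V\setminus\{0\}$. So $N$ is linear or symplectic. Every hyperplane is then centralized by a transvection in $N$, whence $b(H^0)=n$ and $b(H)=n+1$. Lemma~\ref{lem:field}(ii), with $W=V$, gives $N=\SL_n(q)$.

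Write $q=q_0^\ell$. For a basis $B$ of $V$, let $\varphi_B$ be the map that raises the coordinates with respect to $B$ to the power $q_0$. Since $b(H)>n$, no basis of $V$ is a base of $H$. So $H$ contains every $\varphi_B$, and $H=H^0\rtimes\langle\varphi_B\rangle$. For $g\in\GL_n(q)$ we have $\varphi_{Bg}=g^{-1}\varphi_Bg$, and therefore
\begin{equation}\label{eq:det}
\det(\varphi_B^{-1}\varphi_{Bg})=(\det g)^{1-q_0}.
\end{equation}
Thus $\det(H^0)$ contains the subgroup of index $q_0-1$ in $F^*$. This means that $|\GL_n(q):H^0|$ divides $q_0-1$.

Conversely, let $H$ be as in Theorem~\ref{thm:affine}(b). By \eqref{eq:det}, it contains every $\varphi_B$. So a base of $H$ must span $V$ and cannot be a basis of $V$, and hence $b(H)\ge n+1$.

Let $(x_1,\dots,x_t)$ be irredundant, and suppose that $x_i$ lies in the $F$-span of its predecessors. Put $K=H_{(x_1,\dots,x_{i-1})}$. Then $K^0\le K_{x_i}<K$. As $|K:K^0|$ divides the prime $\ell$, we get $K_{x_i}=K^0$. All later stabilizers are linear, so there is at most one such index $i$. Hence $t\le n+1$, and $H$ is IBIS.
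\end{proof}

\begin{prop}\label{prop:linear}
Let $N$ be linear, symplectic or unitary as above, and suppose that $H=H^0$. Then $H$ is IBIS if and only if it is as in Theorem~\ref{thm:affine}(a), (c) or (d). In these cases $b(H)=n$.
\end{prop}

\begin{proof}
The fixed hyperplanes of the transvections in $N$ intersect in $0$, by irreducibility. Their intersections provide a chain of closed subspaces of length $n$. Irredundant sequences have length at most $n$. So, by Lemma~\ref{lem:basic}(iii), $H$ is IBIS if and only if $b(H)=n$, that is, if and only if $H_{(X)}\ne1$ for every hyperplane $X$.

A transvection in $N$ centralizes $X$ unless $N$ is unitary and $X$ is non-degenerate. In that case $\Delta_{(X)}$ is cyclic of order $q+1$ and is a complement to $\SU_n(q)$ in $\GU_n(q)$. So $H_{(X)}\ne1$ if and only if $H\cap\GU_n(q)\ne\SU_n(q)$.
\end{proof}

\begin{prop}\label{prop:orth}
Let $N$ be orthogonal as above, and suppose that $H=H^0$. Then $H$ is IBIS if and only if it is as in Theorem~\ref{thm:affine}(e). In that case $b(H)=n-1$.
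\end{prop}

\begin{proof}
Let $Q$ be the quadratic form and $\beta$ its polar form, which is non-degenerate. A similarity that centralizes a hyperplane $a^\perp$ is an isometry, and so has the form $x\mapsto x+\gamma\beta(x,a)a$. It preserves $Q$ only if $\gamma=0$ or $\gamma Q(a)=-1$. Thus $\Delta_{(a^\perp)}$ is trivial if $a$ is singular, and is generated by the reflection in $a$ otherwise. In particular, $b(H)\le n-1$.

For a singular vector $e\ne0$ and $u\in e^\perp\setminus\langle e\rangle$, the Siegel transformation
$$x\longmapsto x+\beta(x,e)u-\beta(x,u)e-Q(u)\beta(x,e)e$$
lies in $N$ and has fixed space $\langle e,u\rangle^\perp$. Consequently, every flag $\langle e\rangle<Y_2<\dots<Y_{n-1}=e^\perp$ gives a chain of closed subspaces
\begin{equation}\label{eq:chain}
0<Y_{n-1}^\perp<\dots<Y_2^\perp<V
\end{equation}
of length $n-1$. We claim that $H$ is IBIS if and only if both of the following hold:
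\begin{itemize}
\item[(A)] $H$ contains no reflection;
\item[(B)] $H_{(Y^\perp)}\ne1$ for every $2$-dimensional subspace $Y$.
\end{itemize}

If (A) and (B) hold, then any $n-1$ independent vectors form a base and no $n-2$ vectors do. So $H$ is IBIS with $b(H)=n-1$. Conversely, let $H$ be IBIS. Then $b(H)=n-1$ by \eqref{eq:chain}, and (B) follows. Suppose that $H$ contains the reflection in $a$. Choose a singular vector $0\ne e\in a^\perp$ and take $Y_2=\langle e,a\rangle$. The closed subspace $a^\perp$ can then be inserted in \eqref{eq:chain}, against Lemma~\ref{lem:basic}(iii). This proves the claim.

It remains to decide when (B) holds, assuming (A). If $\beta$ is degenerate on $Y$, then $Y\le e^\perp$ for some singular $0\ne e\in Y$. (For $q$ even, $\beta$ vanishes on $Y$ and $Q$ is semilinear on $Y$, so $Q$ has a non-trivial zero there.) A Siegel transformation then centralizes $Y^\perp$.

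If $\beta$ is non-degenerate on $Y$, then $\Delta_{(Y^\perp)}=\Or(Y)$ is dihedral. Its order is $2(q-1)$ if $Y$ is hyperbolic and $2(q+1)$ otherwise. There are three cases.
\begin{itemize}
\item If $q\ge4$, then $\Or(Y)$ contains a non-trivial square. This lies in $N$, because $\Or(V)/N$ has exponent $2$. So (B) holds.
\item If $q=3$ and $\SO(V)\le H$, then $-1_Y\in H$, and (B) holds. Conversely, for hyperbolic $Y$ the only non-trivial element of $\Or(Y)$ that is not a reflection is $-1_Y$. It has determinant $1$ and non-square spinor norm, so (B) forces $\SO(V)\le H$.
\item If $q=2$ and $Y$ is hyperbolic, then $\Or(Y)$ is generated by a reflection, and (B) fails.\qedhere
\end{itemize}
\end{proof}

\subsection{The remaining groups}

\begin{prop}\label{prop:alt}
Suppose that $N=\Alt(m)$ with $m\ge8$, and that $V$ is the fully deleted permutation module over $\FF_p$. If $H$ is IBIS, then $b(H)\le5$.
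\end{prop}

\begin{proof}
Here $H\le\FF_p^*\times\Sym(m)$, and $V$ consists of the vectors of $\FF_p^m$ with coordinate sum $0$, taken modulo constant vectors. Let $e_1,\dots,e_m$ be the standard basis, and let $M$ be the stabilizer in $H$ of $e_1-e_2$ and $e_2-e_3$.

A constant vector with at most four non-zero coordinates is zero. So the permutation part of an element of $M$ preserves both $\{1,2\}$ and $\{2,3\}$. It therefore fixes $1,2,3$, and the scalar part is $1$. Hence $\Alt(D)\le M\le\Sym(D)$, where $D=\{4,\dots,m\}$. Put $k=|D|$.

For $J\subseteq D$, the stabilizer in $M$ of $\sum_{j\in J}(e_j-e_1)$ is the setwise stabilizer of $J$. Singletons give an irredundant sequence of length $k-2$ for $M$. On the other hand, $\lceil\log_2k\rceil$ subsets suffice to separate the points of $D$, and these give a base. As $M$ is IBIS,
$$k-2\le b(M)\le\lceil\log_2k\rceil.$$
So $k\le5$ and $b(H)\le2+b(M)\le5$.
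\end{proof}

\begin{thm}\label{thm:aqs}
If $H$ is IBIS and $b(H)\ge7$, then $n\ge6$ and $N$ is a classical group with natural module $V=F^n$.
\end{thm}

\begin{proof}
We have $n\ge b(H)-1\ge6$. Apply Theorem~\ref{thm:LL} to $H^0$. Since $N$ is irreducible over $\FF_p$, it cannot be realized over a proper subfield of $F$. So case (ii) gives the conclusion. In case (i) we get $F=\FF_p$ and $m-1\ge n\ge b(H)\ge7$, which contradicts Proposition~\ref{prop:alt}.

In case (iii) we must have $b(H^0)=6$ and $b(H)=7$. By Lemma~\ref{lem:field}, $H$ is transitive on $V\setminus\{0\}$. Also $\dim_{\FF_p}V\ge b(H)=7$, and subgroups of $\GaL_1$ have base size at most $2$. So Theorem~\ref{thm:hering} provides a normal subgroup $\SL_a(q)$, $\Sp_a(q)$ or $G_2(q)'$ of $H$, where $a\ge b(H)-1=6$. This subgroup is quasisimple, so it equals $N$. Hence $F=\FF_q$ and $n=a$.

If $N=G_2(q)'$, then $n=6=b(H^0)$. Lemma~\ref{lem:field}(ii), with $W=V$, gives $\SL_6(q)\le H$, which is impossible. So $N$ is classical on its natural module.
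\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite{LMM}, a primitive IBIS group that is neither almost simple nor affine has base size $3$. So we may assume that $G=V\rtimes H$. By Remark~\ref{rem:aff}, $H$ is an irreducible IBIS group with $b(H)\ge3$, and it is primitive by Proposition~\ref{prop:imp}. It remains to show that $H$ is almost quasisimple when $b(H)\ge4$.

Let $A$ be a maximal abelian normal subgroup of $H$. The $\FF_p$-span of $A$ is a field, by Corollary~\ref{cor:normal} (and by Schur's lemma if $A$ is irreducible). The group $H$ is semilinear over this field, with linear part $C_H(A)$. If $C_H(A)=A$, then the linear part consists of scalars, and \eqref{eq:lambda} gives $b(H)\le2$. So $C_H(A)>A$.

Choose $N\trianglelefteq H$ minimal subject to $N\le C_H(A)$ and $N\not\le A$. By the maximality of $A$, the group $N$ is non-abelian, and so it is irreducible by Corollary~\ref{cor:normal}. Every normal subgroup of $H$ that is properly contained in $N$ lies in $A$. Hence $Z(N)=N\cap A$, and $N/Z(N)$ is a chief factor of $H$.

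Suppose that $N/Z(N)$ is an elementary abelian $s$-group. Then $N$ is nilpotent, and by minimality it is an $s$-group. This contradicts Proposition~\ref{prop:symp}.

So $N/Z(N)$ is a product of non-abelian simple groups, and $N=N'$ by minimality. Thus $N$ is a central product of quasisimple groups $T_1,\dots,T_t$, which are permuted transitively by $H$. Let $F=\End_N(V)$, and let $\mathcal A_i$ be the $F$-span of $T_i$. By Clifford's theorem $\mathcal A_i$ is semisimple. Its centre commutes with $N$, and so equals $F$. Hence the $\mathcal A_i$ are full matrix algebras over $F$, all of the same degree, which is at least $2$. They commute with each other and generate $\End_F(V)$, and they are permuted by $H$.

If $t\ge2$, it follows that $H$ preserves a decomposition $V=U_1\otimes\dots\otimes U_t$ with factors of equal dimension. This contradicts Proposition~\ref{prop:induced}. Therefore $t=1$ and $N$ is quasisimple.
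\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The listed groups $H$ are irreducible. By Propositions~\ref{prop:semilinear}, \ref{prop:linear} and~\ref{prop:orth} and Remark~\ref{rem:aff}, the groups $G$ are IBIS with the stated base sizes.

Conversely, let $G=V\rtimes H$ be a primitive IBIS group with $b(G)\ge8$, so that $b(H)\ge7$. By Theorem~\ref{thm:main}, $H$ is almost quasisimple. By Theorem~\ref{thm:aqs}, its quasisimple normal subgroup is classical and $V$ is the natural module, of dimension $n\ge6$. The same three propositions now show that $H$ is in the list.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Theorem~\ref{thm:main}, a primitive IBIS group with $b(G)\ge8$ is affine or almost simple. The affine groups are given by Theorem~\ref{thm:affine}. By \cite{LS}, \cite{Lee} and \cite[Theorem 1.2 and Table 1]{MS}, the almost simple primitive groups with $b(G)\ge8$ that are IBIS are exactly those in items 2--4.
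\end{proof}

\begin{rem}\label{rem:sharp}
Two groups that also occur in \cite{LM} show that Theorem~\ref{thm:main} is sharp.

The monomial group $H\cong D_8$ in $\GL_2(3)$ is irreducible and imprimitive, and every non-zero vector has a stabilizer of order $2$. So $V\rtimes H$ is a primitive IBIS group of base size $3$ that satisfies none of the conclusions of Theorem~\ref{thm:main}.

The group $H=\SO_4^+(3)$ is irreducible and soluble. It contains no reflection, so any three independent vectors form a base. Every subspace $Y^\perp$ of dimension $2$ is centralized by a Siegel transformation or by $-1_Y$. So $V\rtimes H$ is a primitive IBIS group of base size $4$ whose point stabilizer is not almost quasisimple.
\end{rem}

\end{document}
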